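\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bs}{\mathbf s}
\newcommand{\ba}{\mathbf a}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the diffusive scaling limit of the Busemann process in Last Passage Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

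\begin{abstract}
Busani proved that the Busemann process of exponential last passage percolation converges under diffusive scaling, in the Skorokhod space $D(\R,C(\R))$, to the Stationary Horizon. We give a short proof of this theorem and of the properties of the limit obtained with it. The main step is tightness, which we deduce from the joint law of only two Busemann functions. An identity for a single M/M/1 queue shows that the Busemann increments on $n$ consecutive edges jump more than once between densities $\beta<\alpha$ with probability at most $n(\alpha-\beta)^2/(\alpha\beta)$. The finite dimensional distributions are handled by Donsker's theorem and a comparison of two means. No tail estimate for random walks is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

In exponential \textit{last passage percolation} (LPP), the vertices of $\Z^2$ carry independent exponential weights of mean one, and $L(u,x)$ is the largest total weight of an up-right path from $u$ to $x$. When $u$ recedes to infinity in a fixed direction, the difference $L(u,y)-L(u,x)$ converges to the \textit{Busemann function} $B^\rho_{x,y}$. Here the density $\rho\in(0,1)$ labels the direction. Taken together, these functions form the \textit{Busemann process} \cite{S18}. Fan and Sepp\"al\"ainen \cite{FS} described its law along a horizontal line by queues in tandem.

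Starting from that description, Busani \cite{Bus} showed that the Busemann process on a horizontal line has a diffusive scaling limit, which he named the \textit{Stationary Horizon} (SH). Sepp\"al\"ainen and Sorensen \cite{SS} found the same process in Brownian LPP. It was later identified as the Busemann process of the directed landscape \cite{BSSa} and as the scaling limit of the TASEP speed process \cite{BSSb}. Convergence to the SH in the finite dimensional sense is known for several other models \cite{BSSc}.

The hard part of Busani's theorem is tightness. One has to show that two jumps in the density parameter do not merge in the limit. The proof in \cite{Bus} follows four densities at once. It represents their joint law by a sorting algorithm, proves that the sojourn times in this algorithm are independent, compares stationary queues with queues started empty, and bounds the random walks that result. The proof of tightness for TASEP in \cite{BSSb} likewise rests on the reversibility and interchangeability of queues in tandem. We know of no simpler proof in the literature. The more recent results on the joint law in \cite{BEMSS,BS} will not be needed.

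\textit{The purpose of this note is to show that two densities, and hence one queue, suffice for tightness, and to give a complete proof of the theorem on that basis.} Our only input from LPP is the construction and queueing description of the Busemann process in \cite{S18,FS}, which is also where \cite{Bus} begins. No result proved in \cite{Bus} is used.

\subsection{Notation}

We write $X\sim\Exp(\rho)$ if $\P(X>t)=e^{-\rho t}$ for $t\ge0$. An \textit{$\Exp(\rho)$-sequence} is a family of i.i.d.\ $\Exp(\rho)$ variables indexed by $\Z$. We let $W^\mu(x)=2W(x)+\mu x$, where $W$ is a standard two-sided Brownian motion with $W(0)=0$. The space $\cS=C(\R)$ carries the complete separable metric
\[
\dist(f,g)=\sum_{i\ge1}2^{-i}\Big(1\wedge\sup_{[-i,i]}|f-g|\Big).
\]
The space $D(\R,\cS)$ of right continuous paths with left limits (rcll) carries the Skorokhod $J_1$ topology.

For a path $X$ and a partition $\pi=\{b=t_0<\dots<t_r=c\}$, put
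\[
K_\pi(X)=\#\{i:X_{t_i}\neq X_{t_{i-1}}\},\qquad K(X;b,c)=\sup_\pi K_\pi(X).
\]
We call $K(X;b,c)$ the \textit{number of changes} of $X$ on $[b,c]$. If it is finite and $X$ is rcll, then $X$ is a step function on $[b,c]$ with exactly that many jumps in $(b,c]$ (Lemma \ref{lem:K}).

\subsection{Main results}

For $N\in\N$ let $\rho_N(\mu)=\frac12-\frac{\mu}{4}N^{-1/3}$ when $|\mu|\le N^{1/3}$. Extend $\rho_N$ to a continuous function on $\R$ that is constant on each side of this interval, so that its values lie in $[\frac14,\frac34]$. Define $G^N_\mu\in\cS$ by
\begin{equation}\label{GN}
G^N_\mu(iN^{-2/3})=N^{-1/3}\big(B^{\rho_N(\mu)}_{0,ie_1}-2i\big),\qquad i\in\Z,
\end{equation}
and linear interpolation. We take the version of $B$ for which $G^N=(G^N_\mu)_{\mu\in\R}$ is rcll (see Theorem \ref{thm:FS}). For $x_0>0$, let $G^{N,x_0}_\mu$ be the restriction of $G^N_\mu$ to $[-x_0,x_0]$, and define $G^{x_0}_\mu$ in the same way for the limit below. The following two theorems are the main results of \cite{Bus}.

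\begin{theorem}\label{thm:main}
As $N\to\infty$, $G^N$ converges in distribution in $D(\R,\cS)$ to a process $G$.
\end{theorem}

\begin{theorem}\label{thm:prop}
The limit $G$ has the following properties.
\begin{enumerate}
\item\label{p1} $G_\mu\sim W^\mu$ for every $\mu\in\R$.
\item\label{p2} For $\mu_1<\dots<\mu_k$ we have $(G_{\mu_1},\dots,G_{\mu_k})\sim\Phi^k(W^{\mu_1},\dots,W^{\mu_k})$, where the Brownian motions are independent and $\Phi^k$ is the map in \eqref{Phik}.
\item\label{p3} For $c>0$, the process $\mu\mapsto cG_{c\mu}(c^{-2}\,\cdot)$ has the law of $G$.
\item\label{p4} $\P(G_\mu=G_{\mu-})=1$ for every $\mu\in\R$.
\item\label{p5} For $x_0>0$, the process $G^{x_0}$ is almost surely a step function on each compact interval. For $\mu_0,M>0$,
\[
\P\big(G^{x_0}\text{ has at least $M$ jumps in }[-\mu_0,\mu_0]\big)\le 10\,\mu_0\sqrt{x_0\vee1}\;M^{-1}.
\]
\item\label{p6} Almost surely, for all $x_1\le x_2$, the map $\mu\mapsto G_\mu(x_2)-G_\mu(x_1)$ is a non-decreasing rcll jump process.
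\end{enumerate}
\end{theorem}

Here is the idea of the proof. Let $K$ count the jumps that the Busemann increments on $n$ edges make between the densities $\beta<\alpha$. Then
\[
\P(K\ge2)\le \E K-\P(K\ge1),
\]
and both terms on the right can be bounded using pairs of densities only. Each bound has the same leading term, a multiple of the expected maximum of a random walk. This term cancels, leaving $n(\alpha-\beta)^2/(\alpha\beta)$. On the diffusive scale, an interval of length $\delta$ therefore contains two jumps with probability $O(\delta^2)$, which gives tightness.

For the finite dimensional distributions, the difficulty is that the sojourn time in a stationary queue is a supremum over the infinite past. Such a supremum is only lower semicontinuous in the input. But the scaled sojourn time has the same mean as its Brownian counterpart, so lower semicontinuity already forces convergence.

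Several of the ingredients are borrowed. Comparing the mean of a count with the probability that it is nonzero is a classical device for point processes, found in Korolyuk's theorem \cite[Section 3.3]{DVJ} and in Kallenberg's convergence criterion \cite{Kal}. Tightness criteria for jump processes are studied in \cite{GJ}. The agreement of two Busemann functions is expressed as a random walk staying below an exponential barrier in \cite{BBS} and \cite{Bus}. The mean number of jumps of the limit was computed from the law of its increments in \cite[Theorem 3.9]{SS}. The induction in Proposition \ref{prop:fdd} is the one in the revised version of \cite{Bus}, where the argument is credited to Sorensen (see also \cite{BSSb}). We replace the truncation of suprema used there by the argument of Scheff\'e's lemma. The new step is the cancellation in Propositions \ref{prop:idle} and \ref{prop:two}.

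\section{An identity for a stationary queue}

In this section we compute the probability that a stationary server is idle at some point during $n$ consecutive services.

\subsection{Preliminaries on queues}

Let $\bs=(s_k)_{k\in\Z}$ and $\ba=(a_k)_{k\in\Z}$ be non-negative service and inter-arrival times such that $\sum_{i=j}^0(s_i-a_{i+1})\to-\infty$ as $j\to-\infty$. The \textit{sojourn times} $J_k$ and the \textit{inter-departure times} $D(\bs,\ba)=(d_k)_{k\in\Z}$ are
\begin{equation}\label{J}
J_k=\sup_{j\le k}\Big\{\sum_{i=j}^k s_i-\sum_{i=j+1}^k a_i\Big\},\qquad d_k=a_k+J_k-J_{k-1}.
\end{equation}
Separating the term $j=k$ gives $J_k=s_k+(J_{k-1}-a_k)^+$, and hence
\begin{equation}\label{dges}
d_k=s_k+(a_k-J_{k-1})^+\ge s_k .
\end{equation}
Now let $\alpha>\beta>0$, and let $\bs$ and $\ba$ be independent $\Exp(\alpha)$- and $\Exp(\beta)$-sequences. This is the stationary M/M/1 queue, for which it is classical (see \cite[Lemma B.2]{FS}) that
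\begin{equation}\label{Jlaw}
J_k\sim\Exp(\alpha-\beta)\qquad\text{for every }k\in\Z.
\end{equation}

\subsection{The probability of an idle period}

Fix $n\in\N$. For the M/M/1 queue above, define
\[
p(\alpha,\beta)=\P(d_k\ne s_k\text{ for some }1\le k\le n)
\]
and
\[
m(\alpha,\beta)=\E H,\qquad\text{where}\quad H=\max_{1\le j\le n}\Big\{\sum_{i=1}^j a_i-\sum_{i=1}^{j-1}s_i\Big\}.
\]
Note that $0\le H\le a_1+\dots+a_n$. Writing $s_i$ and $a_i$ as $\Exp(1)$ variables divided by their rates shows that
\begin{equation}\label{mono}
m(\gamma,\gamma')\le m(\alpha,\beta)\qquad\text{whenever }\alpha\ge\gamma>\gamma'\ge\beta .
\end{equation}

\begin{proposition}\label{prop:idle}
For all $\alpha>\beta>0$,
\begin{equation}\label{idle}
p(\alpha,\beta)=(\alpha-\beta)\,m(\alpha,\beta)-n\,\frac{(\alpha-\beta)^2}{\alpha\beta}.
\end{equation}
\end{proposition}

\begin{proof}
Let $V=\sum_{k=1}^n(d_k-s_k)$ be the total idle time. By \eqref{dges}, $p(\alpha,\beta)=\P(V>0)$. By \eqref{J},
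\[
V=J_n+\sum_{k=1}^n(a_k-s_k)-J_0 .
\]
Since $\E J_n=\E J_0<\infty$, we have $\E V=n(\alpha-\beta)/(\alpha\beta)$.

Next, move the sum $\sum_{k=1}^n(a_k-s_k)$ inside the supremum that defines $J_n$. The terms with $j\le0$ then have supremum $J_0$, and those with $1\le j\le n$ have maximum $H$. Thus
\[
V=(H\vee J_0)-J_0=H-(H\wedge J_0).
\]
The variable $J_0$ depends only on the inputs with index at most $0$, so it is independent of $H$. By \eqref{Jlaw}, $\P(J_0<t)=(\alpha-\beta)\,\E[t\wedge J_0]$ for each $t\ge0$. Conditioning on $H$ gives
\[
\P(V>0)=\P(J_0<H)=(\alpha-\beta)\,\E[H\wedge J_0]=(\alpha-\beta)(\E H-\E V).\qedhere
\]
\end{proof}

\section{The Busemann process and its jumps}

We first recall the facts we need about the Busemann process. We then use Proposition \ref{prop:idle} to bound its number of jumps.

\subsection{Definition and queueing description}

For each fixed $\rho\in(0,1)$, almost surely,
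\[
B^\rho_{x,y}=\lim_{r\to\infty}\big[L(u_r,y)-L(u_r,x)\big]
\]
for all $x,y\in\Z^2$ and all lattice points $u_r$ with $u_r/r\to-(\rho^2,(1-\rho)^2)$. Put $I^\rho=(I^\rho_k)_{k\in\Z}$, where $I^\rho_k=B^\rho_{(k-1)e_1,ke_1}$.

\begin{theorem}[{\cite[Theorem 4.2]{S18}, \cite[Theorems 2.1 and 3.2]{FS}}]\label{thm:FS}
The process $(B^\rho)_{0<\rho<1}$ has a version that satisfies $B^\rho_{x,y}+B^\rho_{y,z}=B^\rho_{x,z}$ and has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{FSa} For every $k$, the path $\rho\mapsto I^\rho_k$ is non-increasing and left continuous.
\item\label{FSb} For every $\rho$, $I^\rho$ is an $\Exp(\rho)$-sequence.
\item\label{FSc} Let $1>\rho_1>\dots>\rho_k>0$, and let $\bs$ be an $\Exp(\rho_1)$-sequence independent of $B$. Then
\[
(I^{\rho_1},\dots,I^{\rho_k})\sim\big(\bs,D(\bs,I^{\rho_2}),\dots,D(\bs,I^{\rho_k})\big).
\]
\end{enumerate}
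\end{theorem}

In \cite{FS} the parameter is the mean $1/\rho$, and the joint law is given as that of
\[
\big(Y^1,\,D(Y^1,Y^2),\,D(Y^1,D(Y^2,Y^3)),\dots\big)
\]
for independent $\Exp(\rho_i)$-sequences $Y^i$. Applying this to $(\rho_1,\dots,\rho_k)$ and to $(\rho_2,\dots,\rho_k)$ gives the recursive form \ref{FSc}. Since $\rho_N$ is continuous and non-increasing, \ref{FSa} shows that $G^N\in D(\R,\cS)$.

\begin{remark}
We send $u_r$ to the south-west, as in \cite{FS}, because this is the orientation in which \ref{FSc} holds. The north-east convention replaces each $G^N_\mu$ in law by $x\mapsto-G^N_\mu(-x)$. This map is a homeomorphism of $\cS$ that preserves the law of $W^\mu$. Both theorems therefore hold in that convention too, with $\Phi^k$ conjugated by this map.
\end{remark}

\subsection{The probability of two jumps}

The next bound is the main step of the paper. It uses \ref{FSc} only for $k=2$.

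\begin{proposition}\label{prop:two}
Let $0<\beta<\alpha<1$, $l\in\Z$ and $n\in\N$. Let $K$ be the number of changes of $X_\rho=(I^\rho_{l+1},\dots,I^\rho_{l+n})$ for $\rho\in[\beta,\alpha]$. Then
\[
\E K\le(\alpha-\beta)\,m(\alpha,\beta)\qquad\text{and}\qquad \P(K\ge2)\le n\,\frac{(\alpha-\beta)^2}{\alpha\beta}.
\]
\end{proposition}

\begin{proof}
Let $\alpha\ge\gamma>\gamma'\ge\beta$. Theorem \ref{thm:FS} and the shift invariance of the queue give $\P(X_\gamma\ne X_{\gamma'})=p(\gamma,\gamma')$. By \eqref{idle} and \eqref{mono},
\[
p(\gamma,\gamma')\le(\gamma-\gamma')\,m(\gamma,\gamma')\le(\gamma-\gamma')\,m(\alpha,\beta).
\]
Summing over the intervals of a partition $\pi$ of $[\beta,\alpha]$, we get $\E K_\pi(X)\le(\alpha-\beta)\,m(\alpha,\beta)$. Along dyadic partitions $K_\pi(X)$ increases to $K$ (Lemma \ref{lem:K}), which proves the first bound.

For the second, note that $\mathbf 1_{\{K\ge2\}}\le K-\mathbf 1_{\{X_\alpha\ne X_\beta\}}$. Hence, by \eqref{idle},
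\[
\P(K\ge2)\le(\alpha-\beta)\,m(\alpha,\beta)-p(\alpha,\beta)=n\,\frac{(\alpha-\beta)^2}{\alpha\beta}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:scaled}
For all $N\in\N$, $x_0\ge1$ and $b<c$,
\begin{align}
\P\big(K(G^{N,x_0};b,c)\ge2\big)&\le4x_0(c-b)^2,\label{two}\\
\E K(G^{N,x_0};b,c)&\le5\sqrt{x_0}\,(c-b).\label{one}
\end{align}
\end{corollary}

\begin{proof}
The function $G^{N,x_0}_\mu$ is determined by $n=2\lceil x_0N^{2/3}\rceil\le4x_0N^{2/3}$ consecutive entries of $I^{\rho_N(\mu)}$. Put $\alpha=\rho_N(b)$ and $\beta=\rho_N(c)$. We may assume $\alpha>\beta$, since otherwise there are no changes. We have $\beta\ge\frac14$ and $\alpha-\beta\le\frac14(c-b)N^{-1/3}$, so \eqref{two} follows from Proposition \ref{prop:two}.

The number of changes is additive over adjacent intervals, so it suffices to prove \eqref{one} when $c-b\le x_0^{-1/2}$. In that case $\alpha\le\beta+\theta$, where $\theta=\frac14x_0^{-1/2}N^{-1/3}$. Using \eqref{mono}, and then \eqref{idle} with $p\le1$, we find
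\[
m(\alpha,\beta)\le m(\beta+\theta,\beta)\le\theta^{-1}+16n\theta\le20\sqrt{x_0}\,N^{1/3}.
\]
The first bound of Proposition \ref{prop:two} now gives \eqref{one}.
\end{proof}

\section{Convergence of the rescaled process}

We check the modulus of continuity condition for $G^N$, identify the limits of its finite dimensional distributions, and then combine the two.

\subsection{The modulus of continuity}

For $X\in D(\R,\cS)$, $b<c$ and $0<\delta<c-b$, let
\[
\omega(X;b,c,\delta)=\inf\,\max_{i}\,\sup_{s,t\in[t_{i-1},t_i)}\dist(X_s,X_t),
\]
where the infimum is over partitions $b=t_0<\dots<t_r=c$ whose gaps all exceed $\delta$.

\begin{proposition}\label{prop:mod}
For all $b<c$ and $\epsilon>0$,
\[
\lim_{\delta\to0}\,\sup_N\,\P\big(\omega(G^N;b,c,\delta)>\epsilon\big)=0.
\]
\end{proposition}

\begin{proof}
Choose $x_0\in\N$ with $2^{-x_0}\le\epsilon$. By \eqref{one}, $G^{N,x_0}$ is almost surely a step function on compact intervals. Let $A$ be the event that it has no jump in $(b,b+\delta]\cup(c-2\delta,c]$, and at most one jump in each of the intervals
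\[
\big(b+j\delta,\,b+(j+2)\delta\big],\qquad j\in\Z,\quad 0\le j<(c-b)/\delta .
\]
Corollary \ref{cor:scaled} and a union bound give
\[
\P(A^c)\le15\sqrt{x_0}\,\delta+\Big(\frac{c-b}{\delta}+1\Big)16x_0\delta^2 .
\]
Any two points of $(b,c]$ at distance at most $\delta$ lie together in one of the listed intervals. So on $A$, the points $b$ and $c$ and the jumps between them form a partition whose gaps all exceed $\delta$. On each of its half-open intervals $G^{N,x_0}$ is constant. Hence $\omega(G^N;b,c,\delta)\le2^{-x_0}\le\epsilon$ on $A$.
\end{proof}

\subsection{Finite dimensional distributions}

For a sequence $\mathbf y=(y_k)_{k\in\Z}$, let $\Psi_N(\mathbf y)\in\cS$ be the function that vanishes at $0$ and is linear on each interval $[(k-1)N^{-2/3},kN^{-2/3}]$, with increment $N^{-1/3}(y_k-2)$ there. Then $G^N_\mu=\Psi_N(I^{\rho_N(\mu)})$. An $\Exp(\rho_N(\mu))$-sequence is an $\Exp(1)$-sequence multiplied by $1/\rho_N(\mu)=2+\mu N^{-1/3}+O(N^{-2/3})$. Donsker's theorem therefore gives
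\begin{equation}\label{donsker}
\Psi_N(\mathbf y^N)\Rightarrow W^\mu\qquad\text{if $\mathbf y^N$ is an $\Exp(\rho_N(\mu))$-sequence.}
\end{equation}

The continuous analogue of $D$ is the Brownian queue map \cite{OY},
\[
\Phi(f,g)(x)=f(x)+\sup_{y\le x}(g-f)(y)-\sup_{y\le0}(g-f)(y).
\]
If the suprema are infinite we set $\Phi(f,g)=f$; this will happen only on null sets. Define $\Phi^k:\cS^k\to\cS^k$ by $\Phi^1(f_1)=f_1$ and
\begin{equation}\label{Phik}
\begin{gathered}
\Phi^k(f_1,\dots,f_k)=\big(f_1,\Phi(f_1,g_2),\dots,\Phi(f_1,g_k)\big),\\
\text{where }(g_2,\dots,g_k)=\Phi^{k-1}(f_2,\dots,f_k).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:queue}
Let $\mu<\nu$. For each $N$ with $N^{1/3}\ge|\mu|\vee|\nu|$, let $\bs^N$ and $\ba^N$ be independent $\Exp(\rho_N(\mu))$- and $\Exp(\rho_N(\nu))$-sequences, all defined on one probability space. Suppose that $f_N=\Psi_N(\bs^N)\to f$ and $g_N=\Psi_N(\ba^N)\to g$ almost surely in $\cS$. Then
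\[
h_N=\Psi_N\big(D(\bs^N,\ba^N)\big)\to\Phi(f,g)\qquad\text{in probability.}
\]
\end{lemma}

\begin{proof}
For $x\in\R$ put $x_N=N^{-2/3}\lfloor xN^{2/3}\rfloor$. With $J^N$ the sojourn times of the queue $(\bs^N,\ba^N)$, set
\[
Q_N(x)=N^{-1/3}J^N_{\lfloor xN^{2/3}\rfloor},\qquad Q(x)=\sup_{y\le x}\big\{(f-g)(x)-(f-g)(y)\big\}.
\]
By \eqref{donsker}, $f$ and $g$ are independent copies of $W^\mu$ and $W^\nu$. So $Q(x)$ is the overall maximum of a Brownian motion with variance $8$ and drift $-(\nu-\mu)$, and it is exponential with mean $4/(\nu-\mu)$. By \eqref{Jlaw}, $Q_N(x)$ has exactly the same mean.

Dropping the non-negative term $s_j$ in \eqref{J} shows that, for $y\le x$,
\[
Q_N(x)\ge(f_N-g_N)(x_N)-(f_N-g_N)(y_N).
\]
Therefore $\liminf_NQ_N(x)\ge Q(x)$ almost surely. Since the means agree and $0\le(Q(x)-Q_N(x))^+\le Q(x)$, dominated convergence gives
\[
\E|Q_N(x)-Q(x)|=2\,\E\big(Q(x)-Q_N(x)\big)^+\to0 .
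\]
Summing the second identity in \eqref{J}, we conclude that for every $x$,
\[
h_N(x_N)=g_N(x_N)+Q_N(x)-Q_N(0)\to g(x)+Q(x)-Q(0)=\Phi(f,g)(x)
\]
in probability.

It remains to make the convergence locally uniform. The function $h_N-f_N$ is non-decreasing by \eqref{dges}. Its value at $x_N$ converges in probability to the value at $x$ of the continuous function $\Phi(f,g)-f$. Bounding $h_N-f_N$ between its values at neighbouring points of a fine finite grid shows that it converges uniformly on each compact interval, in probability. As $f_N\to f$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:fdd}
Let $\mu_1<\dots<\mu_k$, and let $W^{\mu_1},\dots,W^{\mu_k}$ be independent. Then
\[
(G^N_{\mu_1},\dots,G^N_{\mu_k})\Rightarrow\Phi^k(W^{\mu_1},\dots,W^{\mu_k})\qquad\text{in }\cS^k.
\]
\end{proposition}

\begin{proof}
The case $k=1$ is \eqref{donsker}. Let $k\ge2$, assume the claim for $k-1$, and take $N^{1/3}\ge\max_i|\mu_i|$. Let $\bs^N$ be an $\Exp(\rho_N(\mu_1))$-sequence independent of $B$. By \eqref{donsker}, independence and the induction hypothesis,
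\[
\big(\Psi_N(\bs^N),G^N_{\mu_2},\dots,G^N_{\mu_k}\big)\Rightarrow(W^{\mu_1},g_2,\dots,g_k),
\]
where $(g_2,\dots,g_k)=\Phi^{k-1}(W^{\mu_2},\dots,W^{\mu_k})$.

By Skorokhod's representation theorem we may assume that this convergence is almost sure. The sequences $\bs^N$ and $I^{\rho_N(\mu_i)}$ are defined on the new probability space as well, since they can be read off from their images under $\Psi_N$. For each $2\le i\le k$, Lemma \ref{lem:queue} gives
\[
\Psi_N\big(D(\bs^N,I^{\rho_N(\mu_i)})\big)\to\Phi(W^{\mu_1},g_i)\qquad\text{in probability.}
\]
Convergence in probability of the coordinates implies joint convergence, so the claim follows from Theorem \ref{thm:FS}\ref{FSc} and \eqref{Phik}.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{one}, $G^N$ almost surely has no jump at any given $\mu$. By \eqref{donsker}, $(G^N_\mu)_N$ is tight for each $\mu$. Together with Proposition \ref{prop:mod}, this verifies the hypotheses of Theorem \ref{thm:EK}\ref{EKa}, so $(G^N)_N$ is relatively compact.

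By Theorem \ref{thm:EK}\ref{EKb}, each subsequential limit has the finite dimensional distributions found in Proposition \ref{prop:fdd} at all parameters outside a countable set. By Theorem \ref{thm:EK}\ref{EKc}, any two such limits have the same law. Hence the whole sequence converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prop}]
Let $T$ be the set of $\mu$ at which $G$ is almost surely continuous; its complement is countable. Fix $x_0\ge1$ and $b<c$ in $T$. For a partition $\pi\subset T$ of $[b,c]$, the count $K_\pi$ is a bounded lower semicontinuous function of the values of the path on $\pi$. By Theorem \ref{thm:EK}\ref{EKb} and \eqref{one},
\[
\E K_\pi(G^{x_0})\le\liminf_N\E K_\pi(G^{N,x_0})\le5\sqrt{x_0}\,(c-b).
\]
Refining $\pi$ within $T$ and using Lemma \ref{lem:K}, we obtain
\begin{equation}\label{limK}
\E K(G^{x_0};b,c)\le5\sqrt{x_0}\,(c-b).
\end{equation}
Letting $b\uparrow\mu$ and $c\downarrow\mu$ shows that $G^{x_0}$ almost surely does not jump at a given $\mu$. As $x_0$ is arbitrary, this proves Part \ref{p4}, that is, $T=\R$.

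Parts \ref{p1} and \ref{p2} now follow from \eqref{donsker} and Proposition \ref{prop:fdd}. Part \ref{p5} follows from \eqref{limK}, Lemma \ref{lem:K} and Markov's inequality; for $x_0<1$, every change of $G^{x_0}$ is a change of $G^1$.

The map $f\mapsto cf(c^{-2}\,\cdot)$ commutes with $\Phi$ and sends $W^{c\mu}$ to a copy of $W^\mu$. So Part \ref{p3} follows from Part \ref{p2} and Theorem \ref{thm:EK}\ref{EKc}.

Finally, for $\mu<\nu$ the function $G^N_\nu-G^N_\mu$ is non-decreasing by Theorem \ref{thm:FS}\ref{FSa}. This is a closed condition. It therefore holds almost surely for $G$ at all rational pairs, and then at all pairs by right continuity. With Part \ref{p5}, this gives Part \ref{p6}.
\end{proof}

\appendix
\section{Appendix}

\subsection{Counting changes}

\begin{lemma}\label{lem:K}
Let $X$ be a path on $[b,c]$ with values in a metric space.
\begin{enumerate}[label=\textup{(\roman*)}]
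\item $K(X;b,c)=K(X;b,u)+K(X;u,c)$ for $b<u<c$.
\item If $X$ is right continuous or left continuous, and $\pi_1\subset\pi_2\subset\cdots$ are partitions of $[b,c]$ with dense union, then $K_{\pi_j}(X)\uparrow K(X;b,c)$.
\item If $X$ is rcll and $K(X;b,c)<\infty$, then $X$ is a step function with exactly $K(X;b,c)$ jumps in $(b,c]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Adding a point to $\pi$ cannot decrease $K_\pi(X)$. This gives (i) and the monotonicity in (ii). If $X$ is right continuous, the interior points of any partition can be moved slightly to the right, into $\bigcup_j\pi_j$, without destroying any of the relations $X_{t_i}\ne X_{t_{i-1}}$. This proves (ii), the left continuous case being symmetric.

In (iii), $X$ takes at most $K(X;b,c)+1$ values. Since it has one-sided limits, it is constant on an open interval immediately to each side of every point. By compactness it is a step function. For an rcll step function, $K_\pi$ is at most the number of jumps in $(b,c]$, with equality when $\pi$ contains all the jump points.
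\end{proof}

\subsection{Weak convergence in $D(\R,\cS)$}

We use the following standard facts.

\begin{theorem}[{\cite[Chapter 3, Proposition 7.1, Corollary 7.4, Lemma 7.7, Theorem 7.8]{EK}}]\label{thm:EK}
Let $X^N$ and $X$ be random elements of $D(\R,\cS)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{EKa} Suppose that for each $t$ we have $X^N_t=X^N_{t-}$ almost surely and $(X^N_t)_N$ is tight. Suppose also that
\[
\lim_{\delta\to0}\limsup_{N\to\infty}\P\big(\omega(X^N;b,c,\delta)>\epsilon\big)=0\qquad\text{for all }b<c\text{ and }\epsilon>0.
\]
Then the laws of $X^N$ are relatively compact.
\item\label{EKb} The set $T=\{t:\P(X_t=X_{t-})=1\}$ has countable complement. If $X^N\Rightarrow X$, then the finite dimensional distributions at times in $T$ converge.
\item\label{EKc} The law of $X$ is determined by its finite dimensional distributions on any dense set of times.
\end{enumerate}
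\end{theorem}

The statements in \cite{EK} are for the time set $[0,\infty)$. Parts \ref{EKb} and \ref{EKc} have the same proofs on $\R$. For \ref{EKa}, apply the half-line result to $(X^N_t)_{t\ge0}$ and to $(X^N_{(-t)-})_{t\ge0}$. The map that joins the two halves into a path on $\R$ is continuous, because time changes of $[0,\infty)$ fix the origin and can be joined in the same way.

\end{document}
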